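\documentclass{appolb}
\usepackage{amsmath}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\la{\Big\langle}
\def\ra{\Big\rangle}
\def\cD{{\cal D}}

\begin{document}
\pagestyle{plain}
\title{OPTIMAL BOUNDS IN GENERALIZED VECTOR DOMINANCE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Section 1 recalls how generalized vector dominance arrived at two-gluon
exchange, and states the optimal bounds that follow if the gluon spectrum
is non-negative and independent of the momentum sharing in the $q\bar q$
pair. They are $F_L/F_2\le(6-4G)/(10G+1)=0.22994\ldots$, with $G$ Catalan's
constant, in place of the known dipole bound $0.27139$, and
$F_L<\partial F_2/\partial\ln Q^2<F_T$. Section 2 proves them for arbitrary
quark masses, and determines the largest $F_L/F_2$ for each logarithmic
slope of $F_2$ up to $1/2$. Section 3 shows that no such spectrum provides
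the input of the predictions $C_2=0.276$ and $0.29$ for the exponent of the
saturation scale, and bounds $C_2$ in terms of observables.
\end{abstract}

\section{The gauge structure of the dipole cross section}

In 1972, Sakurai and Schildknecht \cite{GVD} described deep inelastic
scattering (DIS) at small $x\cong Q^2/W^2$ by letting the photon couple to
vector states of arbitrarily high mass. This generalized vector dominance
(GVD) soon required destructive interference between states of different
mass \cite{Fraas}. In QCD the interference comes from the two ways of
attaching a pair of gluons to a quark and an antiquark \cite{Low}. In the
dipole form given by Nikolaev and Zakharov in 1991 \cite{NZ}, the
photoabsorption cross sections are
\be
\sigma_{T,L}(W^2,Q^2)=\sum_q\int_0^1dz\int d^2r\,|\psi^q_{T,L}|^2\,
\sigma_q(\vec r,W^2),
\label{dip}
\ee
where, with $\epsilon^2=z(1-z)Q^2+m_q^2$,
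\be
\begin{split}
|\psi^q_T|^2&=\frac{3\alpha e_q^2}{2\pi^2}
\left\{[z^2+(1-z)^2]\,\epsilon^2K_1^2(\epsilon r)
+m_q^2K_0^2(\epsilon r)\right\},\\
|\psi^q_L|^2&=\frac{6\alpha e_q^2}{\pi^2}\,Q^2z^2(1-z)^2K_0^2(\epsilon r).
\end{split}
\label{psi}
\ee
Two-gluon exchange gives
\be
\sigma_q(\vec r,W^2)=\int d^2l\;\tilde\sigma_q(\vec l,W^2)\,
(1-\cos\vec l\cdot\vec r\,),\qquad \tilde\sigma_q\ge0 .
\label{gauge}
\ee

Around 2000, the HERA data were found to scale \cite{eta} in the variable
\be
\eta=\frac{Q^2+m_0^2}{\Lambda^2_{sat}(W^2)},\qquad
\Lambda^2_{sat}\propto(W^2)^{C_2},\qquad C_2=0.27\pm0.01 .
\label{eta}
\ee
In 2005, Kuroda and Schildknecht obtained $C_2=0.276$ from consistency with
DGLAP evolution \cite{KS}. This is the concluding result of the review
\cite{Review}. It uses $R\equiv\sigma_L/\sigma_T=1/2$ at large $Q^2$, and
ref.~\cite{KS} left open whether any $\tilde\sigma$ in (\ref{gauge}) produces
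this input. Later work, in which $\tilde\sigma$ may also depend on $z$, uses
$R=3/8$ \cite{KS2} and finds $C_2=0.29$ \cite{BKS}.

A second line of work began in 2006, when Ewerz and Nachtmann \cite{EN}
deduced $R\le0.37248$, or $F_L/F_2\le0.27139$, from $\sigma_q\ge0$ alone.
This is the general bound in use today. It can be lowered if the charm
fraction of $F_2$ is supplied \cite{EMN,EMNS}. Niedziela and Prasza\l owicz
\cite{NP} observed in 2015 that particular dipole models reach only
$F_L/F_2\approx0.22$. The condition $\tilde\sigma_q\ge0$, which is stronger
than $\sigma_q\ge0$, was used by Giraud and Peschanski \cite{GP} in 2016 to
test parametrizations of $\sigma_q$. We apply it to the structure functions,
using the idea of ref.~\cite{EN} that a ratio of integrals over a positive
weight is bounded by the ratio of the kernels.

It is known that (\ref{gauge}) survives multiple scattering. Let $U(\vec y)$
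be the unitary color matrix acquired by a fast quark that crosses the target
at transverse position $\vec y$. In eikonal scattering it does not depend on
$z$. With a bar for the average over target fields and
$\|M\|^2={\rm tr}\,M^\dagger M$,
\be
\begin{split}
\sigma_q(\vec r\,)&=\frac23\int d^2y\;
\overline{{\rm Re\,tr}\,[1-U^\dagger(\vec y+\vec r\,)U(\vec y)]}\\
&=\frac13\int d^2y\;\overline{\|U(\vec y+\vec r\,)-U(\vec y)\|^2}.
\end{split}
\label{wilson}
\ee
For a target of finite extent, let $\tilde U$ be the Fourier transform of
$U-1$. Plancherel's theorem turns (\ref{wilson}) into (\ref{gauge}), with
$\tilde\sigma_q=\overline{\|\tilde U\|^2}/6\pi^2$.

Our only assumptions are (\ref{dip}) to (\ref{gauge}), with finite and
non-zero cross sections. The spectra $\tilde\sigma_q$ may be arbitrary
non-negative measures, and $m_q\ge0$ and $Q^2>0$ are arbitrary. Put
$F_{T,L}=Q^2\sigma_{T,L}/4\pi^2\alpha$, $F_2=F_T+F_L$ and
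\be
f=\frac{F_L}{F_2},\qquad
\gamma=\frac{\partial\ln F_2}{\partial\ln Q^2}\bigg|_W .
\ee
We prove three statements, none of which can be improved. The first is
\be
R\le R_*=\frac{6-4G}{14G-5},\qquad f\le f_*=\frac{6-4G}{10G+1},
\label{res1}
\ee
where $G=0.915965\ldots$ is Catalan's constant. Table 1 lists the numbers.
The second is
\be
F_L<\frac{\partial F_2}{\partial\ln Q^2}\bigg|_W<F_T,
\qquad\mbox{that is,}\qquad f<\gamma<1-f .
\label{res2}
\ee
For the third, define the even functions
\be
h(\tau)=\frac12\int_\tau^\infty\frac{\tau'\,d\tau'}{\cosh\tau'},\qquad
J(\tau)=2h\cosh^2\tau-\tau\sinh\tau-\cosh\tau,
\label{hJ}
\ee
and let $\Phi(\gamma)$ be the smallest concave function on $0<\gamma<1$ that
lies on or above the curve
\be
\gamma=\frac12-\frac12\,\frac{d}{d\tau}\ln(12h-J),\qquad
f=\frac{8h-6J}{12h-J},\qquad -\infty<\tau<\infty .
\label{curve}
\ee
Then
\be
f\le\Phi(\gamma)\qquad\mbox{whenever}\quad\gamma\le1/2 .
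\label{res3}
\ee

\begin{table}
\begin{center}
\begin{tabular}{|l|l|l|}\hline
 & $R$ & $F_L/F_2$\\ \hline
input for $C_2=0.276$ \cite{KS,Review} & $0.5$ & $0.333$\\
input for $C_2=0.29$ \cite{KS2,BKS} & $0.375$ & $0.273$\\
upper bound from $\sigma_q\ge0$ \cite{EN} & $0.37248$ & $0.27139$\\
upper bound (\ref{res1}) & $0.29860\ldots$ & $0.22994\ldots$\\ \hline
\end{tabular}
\caption{The longitudinal-to-transverse ratio}
\end{center}
\end{table}

\section{Absorption of transverse and longitudinal photons}

We first settle the massless case. We then show that a massive quark can be
compared with a massless one at larger photon and gluon virtualities.

\subsection{The kernels at fixed gluon momentum.}

Put $X=Q^2$, $Y=\vec l^{\,2}>0$ and $\mu=4m_q^2$. For $0\le u,v\le1$ let
\be
a=1-u^2,\qquad b=1-v^2,\qquad s=\mu+Yb,\qquad D=s+Xa .
\ee
Brackets $\langle\ldots\rangle$ denote the integral over $u$ and $v$, and a
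subscript restricts it to one variable. We identify $u=|1-2z|$, so that
$E\equiv\mu+Xa=4\epsilon^2$.

A Feynman parameter gives
$\int d^2r\,K_0^2\cos\vec l\cdot\vec r=4\pi\langle1/D\rangle_v$. Integrating
by parts, and using
$\epsilon^2K_1^2=\frac12\nabla^2K_0^2-\epsilon^2K_0^2$ for $r>0$, we get
\be
\begin{split}
\int d^2r\,K_0^2\,(1-\cos\vec l\cdot\vec r\,)
&=4\pi\la\frac1E-\frac1D\ra_v=8\pi Y\la\frac{v^2}{D^2}\ra_v,\\
\int d^2r\,\epsilon^2K_1^2\,(1-\cos\vec l\cdot\vec r\,)
&=\pi Y\la\frac{2-b}{D}\ra_v .
\end{split}
\label{feyn}
\ee
Hence
\be
\sigma_T=\frac{3\alpha}{4\pi}\sum_qe_q^2\int d^2l\,\tilde\sigma_q\,YT,\qquad
\sigma_L=\frac{3\alpha}{4\pi}\sum_qe_q^2\int d^2l\,\tilde\sigma_q\,YL,
\label{kt}
\ee
where
\be
T=\la\frac{(2-a)(2-b)}{D}+\frac{4\mu v^2}{D^2}\ra,\qquad
L=4X\la\frac{a^2v^2}{D^2}\ra .
\label{TL}
\ee
Up to normalization, these are the impact factors of $k_T$ factorization
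\cite{CCH,BNP}.

Several further integrations by parts will be needed. The sign $\doteq$
means equality after integration. The $u$-derivatives of $ua/D$, $ua/D^2$
and $ua^2/D^2$ integrate to zero, so that
\begin{gather}
\frac{(3a-2)s+Xa^2}{D^2}\doteq0,\label{u1}\\
\frac{3a-2}{D^2}+\frac{4Xau^2}{D^3}=\frac{(3a-2)s+Xa(2-a)}{D^3}\doteq0,
\label{u2}\\
\frac{a^2}{D^2}\doteq\frac{4sau^2}{D^3}.\label{u3}
\end{gather}
These may be multiplied by any function of $v$. Likewise, the
$v$-derivatives of $vb\,\varphi(s)$, $vb/D^2$ and $v^3b/D^n$ give
\begin{gather}
(2-b)\,\varphi\doteq4v^2\varphi+2Ybv^2\,\partial_s\varphi,\label{v1}\\
\frac{3b-2}{D^2}+\frac{4Ybv^2}{D^3}\doteq0,\label{v2}\\
v^2\left[\frac{5b-2}{D^n}+\frac{2nYbv^2}{D^{n+1}}\right]\doteq0,\label{v3}
\end{gather}
which may be multiplied by any function of $u$. Finally, for $n>0$,
\be
\la\frac{v^2(2-5b)}{D^n}\ra_v\ge0,\qquad
\la\frac{b(4-5b)}{D^n}\ra_v\ge0,\qquad
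\la\frac{2-3b}{D^n}\ra_v\ge0 .
\label{cheb}
\ee
Indeed, each numerator has zero integral and changes sign once, from plus to
minus, as $b$ increases, while $1/D^n$ decreases.

\subsection{Massless quarks, Catalan's constant.}

For $\mu=0$, the first line of (\ref{feyn}) gives $L=2\langle ab/D\rangle$.
Let $\tau=\frac12\ln(Y/X)$, so that $\sqrt{XY}/D=1/(ae^{-\tau}+be^{\tau})$.
We use
\be
\int\frac{d\tau\,e^{2i\nu\tau}}{ae^{-\tau}+be^\tau}
=\frac{\pi\,a^{-1/2+i\nu}\,b^{-1/2-i\nu}}{2\cosh\pi\nu},\qquad
\langle a^p\rangle_u=\frac{\sqrt\pi\,\Gamma(p+1)}{2\,\Gamma(p+3/2)} .
\label{mellin}
\ee
The Fourier transform of $\sqrt{XY}\langle1/D\rangle$ is therefore
$\pi^2\sinh\pi\nu/(8\nu\cosh^2\pi\nu)$. That of $\tau/\cosh\tau=-2h'$ is
$i\pi^2\sinh\pi\nu/(2\cosh^2\pi\nu)$. It follows that
$\sqrt{XY}\langle1/D\rangle=h(\tau)$.

By (\ref{mellin}), a factor $a$ in the numerator multiplies the transform by
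$(\frac12+i\nu)/(1+i\nu)$, and a factor $b$ by the complex conjugate. For
$T$ and $L$ we obtain the known multipliers \cite{CCH,BNP}
\be
\frac{9/4+\nu^2}{1+\nu^2}=1+\frac{5/4}{1+\nu^2},\qquad
\frac{2(1/4+\nu^2)}{1+\nu^2}=2-\frac{3/2}{1+\nu^2} .
\ee
The function $J$ in (\ref{hJ}) decays exponentially, and
$J''=4(h\cosh2\tau-\tau\sinh\tau-\cosh\tau)$. Thus $J-J''/4=h$, so $J$
corresponds to the multiplier $1/(1+\nu^2)$. Consequently
\be
\sqrt{XY}\,T=h+\tfrac54J,\qquad \sqrt{XY}\,L=2h-\tfrac32J .
\label{TL0}
\ee
Since $F_2\propto XY(T+L)$, the curve (\ref{curve}) describes massless
quarks and gluons with a single value of $|\vec l\,|$.

The ratio $L/T$ decreases with $J/h$. At $\tau=0$ we have $h=G$ and
$J=2G-1$, hence $L/T=R_*$. It remains to show that
\be
J\ge\kappa h,\qquad \kappa=2-1/G=0.90825\ldots
\label{kappa}
\ee
Write $J-\kappa h=N\delta$, where
\be
N=2\cosh^2\tau-\kappa>0,\qquad
\delta=h-\frac{\cosh\tau+\tau\sinh\tau}{N} .
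\ee
Then $\delta(0)=\delta(\infty)=0$, and differentiation gives
\be
\begin{split}
2N^2\delta'\cosh\tau
&=2\kappa\sinh2\tau-\tau\left[(4-3\kappa)(1+\cosh2\tau)+\kappa^2\right]\\
&=(10\kappa-8-\kappa^2)\,\tau
-\sum_{n\ge1}\frac{4^n\tau^{2n+1}}{(2n)!}
\left[4-3\kappa-\frac{4\kappa}{2n+1}\right].
\end{split}
\ee
The first coefficient is $0.257\ldots>0$. Every bracket in the sum is
positive, because $\kappa<12/13$. So $\delta'$ changes sign exactly once for
$\tau>0$, from plus to minus, and $\delta>0$ there. This proves
(\ref{kappa}), and
\be
L\le R_*T\qquad(\mu=0),
\label{massless}
\ee
with equality only for $\vec l^{\,2}=Q^2$.

\subsection{The dependence on the photon virtuality.}

Let $\mu\ge0$ again. By (\ref{kt}), the inequalities (\ref{res2}) amount to
the positivity of
\be
P=\partial_X[X(T+L)]-L,\qquad \bar P=-X\partial_X(T+L)-L .
\ee
We rewrite both as integrals of positive functions. All terms in this
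subsection are $O(1/D)$ near $a=b=0$, so they are integrable also for $\mu=0$.

Differentiation of (\ref{TL}) gives
\be
P=\la\frac{(2-a)(2-b)s}{D^2}+\frac{4v^2(\mu+Xa^2)(s-Xa)}{D^3}\ra .
\ee
By (\ref{u1}), $(2-a)s/D^2$ may be replaced by $\varphi=a(Xa+2s)/D^2$, for
which $\partial_s\varphi=-2as/D^3$. Applying (\ref{v1}) and collecting terms
with $s=\mu+Yb$, we find
\be
P=4\la\frac{v^2}{D^3}\left[Yab\,(4Xa+s)+\mu\,(4Xa^2+2as+s-Xa)\right]\ra .
\ee
Adding one half of the last numerator in (\ref{u2}) turns the factor of
$\mu$ into $\frac72aD$. Thus
\be
P=\la v^2a\left[\frac{14\mu+4Yb}{D^2}+\frac{12XYab}{D^3}\right]\ra>0 .
\label{P}
\ee

For $\bar P$ we have
\be
\begin{split}
\frac{\bar P}{X}
&=\la\frac{a(2-a)(2-b)}{D^2}+\frac{8\mu u^2v^2a}{D^3}
-\frac{8Ybv^2a^2}{D^3}\ra\\
&=\la\frac{a^2(5b-2)+2u^2a(2-b)}{D^2}+\frac{8\mu u^2v^2a}{D^3}\ra\\
&=\la\frac{u^2a}{D^3}\left[4s(5b-2)+2(2-b)D+8\mu v^2\right]\ra,
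\end{split}
\ee
where (\ref{v2}) and then (\ref{u3}) were used. By (\ref{v2}) we may add
$2(3b-2)D+8Ybv^2$ to the last bracket, with the result
\be
\bar P=4X\la\frac{u^2ab\,(D+3s)}{D^3}\ra>0 .
\label{Pbar}
\ee

According to (\ref{P}) and (\ref{Pbar}), the logarithmic derivative of
$X(T+L)$ with respect to $X$ lies between 0 and 1. Dominated convergence
then allows us to differentiate (\ref{kt}) under the integral, and
(\ref{res2}) is proved.

\subsection{Quark masses as a shift of the virtualities.}

Let $T_0,L_0,P_0$ be the massless kernels at the shifted virtualities
$X+\mu$ and $Y+\frac53\mu$. For $\mu>0$ we claim that
\be
T>T_0,\qquad L<L_0,\qquad P>P_0 .
\label{shift}
\ee
The three kernels are continuous at $\mu=0$, since their integrands are
bounded by a constant times $1/(Xa+Yb)$. It therefore suffices to find, for
$\mu>0$, the sign of their derivatives along
\be
\cD=\partial_\mu-\partial_X-\tfrac53\partial_Y,\qquad
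\cD D=u^2-\tfrac53b .
\ee

We begin with
\be
\cD T=\la\frac{(2-a)(2-b)(\frac53b-u^2)+4v^2}{D^2}
+\frac{8\mu v^2(\frac53b-u^2)}{D^3}\ra .
\ee
Writing $\mu=D-Xa-Yb$ and using (\ref{u2}) and (\ref{v2}), one finds
$4\mu u^2v^2/D^3\doteq(a+b-2ab)/D^2$. Hence
\be
\cD T=\la\frac{2b(4-5b)}{3D^2}
+a\,\frac{(2-a)(2-b)+\frac13b(5b-1)}{D^2}
+\frac{40\mu v^2b}{3D^3}\ra>0 .
\ee
Here the first term is non-negative by (\ref{cheb}), and the other two have
positive integrands.

Next, the first inequality in (\ref{cheb}) gives
\be
\begin{split}
\cD L&=4\la a^2v^2\left[-\frac1{D^2}+\frac{2X(\frac53b-u^2)}{D^3}\right]\ra\\
&\le4\la a^2v^2\left[\frac1{D^2}-\frac{2(s+X/3)}{D^3}\right]\ra
=4\langle v^2g'(s)\rangle_v,
\end{split}
\ee
where $g(s)=(s+X/3)\langle a^2/D^2\rangle_u$. Put $t=X/(s+X)$, so that
$D=(s+X)(1-tu^2)$. Expansion in $t$ yields
\be
Xg=t\left(1-\tfrac23t\right)\sum_{j\ge0}(j+1)M_jt^j
=\sum_{j\ge0}c_jt^{j+1},
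\ee
with
\be
M_j=\langle a^2u^{2j}\rangle_u=\frac{8}{(2j+1)(2j+3)(2j+5)},\qquad
c_j=\frac{2j^2-7j-3}{3(2j-1)}\,M_j .
\ee
Only $c_1$, $c_2$ and $c_3$ are negative. For $0<t<1$, therefore,
\be
X\frac{dg}{dt}\ge c_0+2c_1+3c_2+4c_3
=\frac8{15}-\frac{128}{315}-\frac{24}{315}-\frac{64}{3465}
=\frac{16}{495}>0 .
\ee
Since $t$ decreases with $s$, we have $g'(s)<0$ and $\cD L<0$.

For the last kernel put $A=\mu/D$, $B=Xa/D$, $C=Yb/D$ and $\theta=\mu/E$.
Then $A+B+C=1$, $A=\theta(1-C)$ and $B\le1-\theta$. From (\ref{P}),
$\cD P=\langle v^2aI/D^2\rangle$, where
\be
\begin{split}
I&=I_1-u^2(28A+8C+36BC)-12aC,\\
I_1&=14-\tfrac{20}3b-20bB+\tfrac53b\,(28A+8C+36BC).
\end{split}
\ee
In the next three displays the weight $v^2a/D^2$ is understood.
Equation (\ref{u3}) reads $a\doteq4u^2(A+C)$. We may thus add
$8u^2(A+C)-2a$ to $I$, and obtain
\be
I\doteq a\,(I_1-2-12C)+u^2(I_1-20A-36BC).
\ee
At fixed $u$, equation (\ref{v3}) gives
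\be
4v^2C\doteq2-5b,\qquad 6v^2BC\doteq(2-5b)B,\qquad
4v^2A\doteq\theta\,(2+b),
\ee
the third relation being $\theta$ times the first. Inserting $1=b+v^2$ in
the terms $12C$, $20A$ and $36BC$, we find
\be
\begin{split}
I_1-2-12C&\doteq6+\tfrac{25}3b-20bB
+b\left(\tfrac{140}3A+\tfrac43C+60BC\right)\\
&\ge\tfrac43+\tfrac73(2-5b),\\
I_1-20A-36BC&\doteq14-10\theta-12B\\
&\quad+b\left(\tfrac{80}3A+10B+\tfrac{40}3C+24BC-\tfrac{20}3-5\theta\right)\\
&\ge2-\tfrac53b .
\end{split}
\ee
The first lower bound has a positive $v$-integral by (\ref{cheb}), and the
second is positive. So $\cD P>0$, which completes the proof of
(\ref{shift}).

\subsection{The bounds and their saturation.}

From (\ref{massless}) and (\ref{shift}),
$L\le L_0\le R_*T_0\le R_*T$ for every quark mass. Insertion into (\ref{kt})
proves (\ref{res1}).

We turn to (\ref{res3}). The curve (\ref{curve}) is symmetric under
$\gamma\to1-\gamma$, so $\Phi$ is symmetric and has its maximum, $f_*$, at
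$\gamma=1/2$. By (\ref{res2}), $0<\Phi(\gamma)\le\gamma$. At any
$\gamma_1\le1/2$, the concave function $\Phi$ therefore has a supporting
line $\beta_0+\beta_1\gamma$ with $\beta_0,\beta_1\ge0$. From
$\beta_0+\beta_1\gamma_1\le\gamma_1$ we get $\beta_0+\beta_1\le1$. The
combination $(\beta_0+\beta_1\gamma-f)F_2$ has the kernel
\be
\beta_0T+\beta_1P-(1-\beta_0-\beta_1)L .
\ee
This is non-negative for $\mu=0$, because the line lies above the curve. By
(\ref{shift}) it is non-negative for all $\mu$. Hence
$f\le\beta_0+\beta_1\gamma$ for every spectrum, and the choice
$\gamma_1=\gamma$ proves (\ref{res3}).

Equality in (\ref{res1}) holds for massless quarks and a spectrum
concentrated at $\vec l^{\,2}=Q^2$. For $\tau\to-\infty$, the curve
(\ref{curve}) behaves as $f\simeq\gamma\simeq1/(2|\tau|+13/6)$, and for
$\tau\to+\infty$ the same holds with $1-\gamma$ in place of $\gamma$. So $f$
cannot be replaced by a larger multiple of $f$ on either side of
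(\ref{res2}). Spectra with two values of $|\vec l\,|$ fill all chords of the
curve, so $\Phi$ is the exact supremum in (\ref{res3}).

The bounds remain optimal for cross sections of the form (\ref{wilson}).
Take $U=\exp[i\varepsilon\chi(\vec y)\,{\rm diag}(1,-1,0)]$, with $\chi$ real,
smooth and rapidly decreasing. For $\varepsilon\to0$ the spectrum becomes
proportional to $|\tilde\chi(\vec l\,)|^2$, which can be concentrated near
any two values of $|\vec l\,|$ with any relative weight.

\section{Consequences for DIS at low $x$}

\subsection{The longitudinal cross section of protons and nuclei.}

The question left open in ref.~\cite{KS} has a negative answer for
non-negative spectra. None of them gives $R=1/2$ or $R=3/8$, at any $Q^2$.
For these two values the bound of ref.~\cite{EN} already suffices, narrowly
so for $3/8$. Equation (\ref{res2}) excludes the underlying assumption for
{\it every} value of $R$: there is no range of $Q^2$ in which $F_2$ depends
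on $W$ alone, since
\be
F_2(W^2,Q_2^2)-F_2(W^2,Q_1^2)>\int_{Q_1^2}^{Q_2^2}\frac{dQ^2}{Q^2}\,
F_L(W^2,Q^2),\qquad Q_2^2>Q_1^2 .
\label{rise}
\ee
The bounds on ratios of $F_2$ in ref.~\cite{EN} still allow $F_2$ to fall
with $Q^2$.

The bound (\ref{res1}) holds for each flavor separately. By (\ref{wilson})
it holds for nuclei, however strong the eikonal shadowing. It is unchanged
if $\sigma_q$ is taken to depend on $x$ instead of $W$, while in
(\ref{res2}) and (\ref{res3}) the slope is then taken at fixed $x$. The
model values $f\approx0.22$ of ref.~\cite{NP} are within about $0.01$ of the
largest value that any non-negative spectrum can give.

The H1 average $R=0.23\pm0.04$ \cite{H1FL} respects (\ref{res1}). In earlier
H1 data, ref.~\cite{EMNS} found central values of $f$ close to $0.27$ for
$3.5\le Q^2\le20$~GeV$^2$. If confirmed with small errors, such values would
exclude (\ref{dip}) to (\ref{gauge}) in that range.

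For an estimate of the strength of (\ref{res2}), take the H1 parametrization
$F_2\propto x^{-\lambda}$ with $\lambda=0.0481\ln(Q^2/\Lambda^2)$ and
$\Lambda=0.292$~GeV \cite{H1lam}. It gives
$\gamma=0.0481\ln(W^2\Lambda^2/Q^4)$. At $W=200$~GeV and $Q^2=20$~GeV$^2$
this is $0.10$, whereas $R=0.23$ means $f=0.19$. A spectrum that depends on
$W$ alone thus appears to fail well below the limit of 100 to 200~GeV$^2$
found in ref.~\cite{EN}. The slope at fixed $x$ is $0.37$ at this point and
satisfies (\ref{res2}). These numbers use central values only and do not
replace an analysis of the data.

\subsection{Scaling in $\eta$, the exponent of the saturation scale.}

Let $\lambda=\partial\ln F_2/\partial\ln W^2$ at fixed $Q^2$. If
$\sigma_T+\sigma_L$ is a function of $\eta$, the chain rule gives
\be
\bar\lambda\equiv\frac{Q^2}{Q^2+m_0^2}\,\lambda=C_2\,(1-\gamma).
\label{chain}
\ee
For $C_2>0$, equation (\ref{res2}) then implies
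\be
\frac{\bar\lambda}{1-f}<C_2<\frac{\bar\lambda}{f} .
\label{C2}
\ee
Both sides are measurable at a single $Q^2$. In particular, at
$Q^2\gg m_0^2$ the exponent of the saturation scale exceeds the exponent of
$F_2$ by at least the factor $1+R$. In refs.~\cite{KS,BKS} the two exponents
are identified.

The predictions of $C_2$ rest on expressing both $F_L$ and the scaling
violation \cite{Prytz} through the gluon distribution. Eliminating the
latter gives the approximate relation
\be
\frac{\partial F_2}{\partial\ln Q^2}\bigg|_x=F_L(\zeta W^2,Q^2),
\label{dual}
\ee
with $\zeta=1/2$ in ref.~\cite{KS} and $\zeta=5/4$ in ref.~\cite{BKS}. The
left-hand side is $(\gamma+\lambda)F_2$. Setting $\gamma=0$ and
$F_{2,L}\propto(W^2)^{C_2}$ yields $C_2=f\zeta^{C_2}$, and hence the values
in Table 1. If this formula is kept and only (\ref{res1}) is imposed, its
solutions with $C_2\le1$ obey
\be
C_2<0.201\quad(\zeta=1/2),\qquad C_2<0.243\quad(\zeta=5/4),
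\ee
both below the fitted value in (\ref{eta}).

However, (\ref{res2}) shows that the omitted term $\gamma F_2$ is by itself
larger than $F_L$. Once it is kept, there is no solution at all. Suppose
that scaling in $\eta$ holds with $0<C_2\le1$, and that $F_L$ rises with
energy, but not faster than $\Lambda^2_{sat}$. Since
$(5/4)^{C_2}\le1+C_2/4$, relation (\ref{dual}) with either value of $\zeta$
requires
\be
\gamma+\lambda\le(1+C_2/4)\,f .
\ee
With $\gamma>f$ this gives $\lambda<f_*C_2/4<0.06\,C_2$. With $\lambda>0$ it
also gives $\gamma<5f_*/4<0.29$, and then (\ref{chain}) implies
$\lambda>0.71\,C_2$, a contradiction. Within (\ref{dip}) to (\ref{gauge}),
relation (\ref{dual}) therefore cannot be used to fix $C_2$.

\subsection{Dependence on the longitudinal momentum fraction.}

Schildknecht pointed out \cite{Comment} that the bound of ref.~\cite{EN} is
lost when $\sigma_q$ depends on $z$, as it does in the model of
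ref.~\cite{BKS}. The same is true of (\ref{res1}), (\ref{res2}) and
(\ref{res3}). For cross sections that depend only on $r\sqrt{z(1-z)}$ he
found $R\le1$.

The kernels show what remains for an arbitrary
$\tilde\sigma_q(\vec l,z,W^2)\ge0$. At fixed $z$, the first line of
(\ref{feyn}) and the last inequality in (\ref{cheb}) give
\be
4Xa^2\la\frac{v^2}{D^2}\ra_v=\frac{2Xa^2}{E}\la\frac bD\ra_v
\le a\la\frac{2-b}{D}\ra_v .
\ee
The longitudinal-to-transverse ratio at fixed $z$ is thus at most
$a/(2-a)$, and it tends to this value for $m_q=0$ and $Y/X\to0$. Hence
$R\le1$, and every $R$ between 0 and 1 occurs at large $Q^2$ for a suitable
$z$ dependence. The values $R=1/2$ and $3/8$, and the exponents derived
from them, depend on an assumption about the $z$ dependence. The gauge
structure alone does not imply them.

\section{Conclusions}

A non-negative, $z$-independent gluon spectrum limits $F_L/F_2$ to
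$0.22994\ldots$ and confines the $Q^2$ slope of $F_2$ between $F_L$ and
$F_T$. For logarithmic slopes up to $1/2$, the exact joint bound is
(\ref{res3}). These statements hold for all quark masses and for any amount
of eikonal rescattering. They assume the lowest-order photon wave function.

We have not obtained a new parameter-free value of $C_2$. In this framework
the argument that gave $0.276$ and $0.29$ admits no solution, and $C_2$
obeys the inequalities (\ref{C2}) instead. A measured $F_L/F_2$ above $0.23$
at low $x$ would signal a $z$-dependent interaction or other corrections to
the lowest-order dipole formula.

\end{document}
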